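\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\L{{\mathcal{L}}}
\def\ve{{\varepsilon}}

\title{Traveling waves and quasi-stationary distributions for L\'evy processes: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groisman and Jonckheere showed that a single inequality between the branching rate and the velocity decides three questions about a one-dimensional L\'evy process: whether its F-KPP equation has a traveling wave, whether the drifted and killed process has a quasi-stationary distribution with a prescribed mean absorption time, and whether the killed branching process dies out. We give a short, self-contained proof of their theorem. Both non-existence statements follow by integrating against the function $(1-x^2/n^2)_+^n$. Both existence statements follow by compactness, and the critical case needs no separate argument.
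\end{abstract}

\section{Introduction}

Fix $r,c>0$ and a centered real L\'evy process $X$, with generator $\L$ and adjoint generator $\L^*$. The associated Fisher-Kolmogorov-Petrovskii-Piskunov (F-KPP) equation is
\begin{equation}\label{eq:kpp}
\frac{\partial u}{\partial t}=\L^*u+r(u^2-u),\qquad x\in\R,\ t>0,
\end{equation}
and a traveling wave with velocity $c$ is a solution of the form $u(t,x)=w(x-ct)$. For standard Brownian motion, waves exist exactly when $c\ge\sqrt{2r}$ \cite{Fisher,KPP}. Their study through branching processes goes back to McKean \cite{MK}, Neveu \cite{Neveu} and Harris \cite{Harris}, and to Kyprianou \cite{Ky} for L\'evy motions.

A similar threshold appears in a linear problem. Put $Y_t=X_t-ct$ and kill $Y$ at the time $\tau=\inf\{t\ge0\colon Y_t\le0\}$. Write $\P^\nu$ for the law of the process with initial distribution $\nu$. A probability $\nu$ on $(0,\infty)$ is a quasi-stationary distribution (QSD) if
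\[
\P^\nu(Y_t\in\cdot\mid\tau>t)=\nu\qquad\text{for all }t\ge0.
\]
The QSDs are described in \cite{MSM} for Brownian motion and in \cite{Yamato} for processes without negative jumps. Kyprianou and Palmowski \cite{KP} obtained the minimal one for two classes of processes that may jump in both directions.

Groisman and Jonckheere discussed the analogy between the two problems in \cite{GJ2}, and proved in \cite{GJ} that the thresholds coincide. This note gives a simpler proof of their result, which we now state.

\begin{theorem}[Groisman and Jonckheere \cite{GJ}]\label{theo:main}
Let $r,c>0$ and let $X$ satisfy condition {\bf (A)} of Section \ref{sec:prelim}. These four statements are equivalent.
\begin{enumerate}
\item Equation \eqref{eq:kpp} has a traveling wave with velocity $c$, that is, there is a solution of
\begin{equation}\label{eq:tw}
\L^*w+cw'+rw(w-1)=0.
\end{equation}
\item The killed process $Y$ has an (absolutely continuous) QSD with mean absorption time $1/r$. Equivalently, there is a solution of
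\begin{equation}\label{eq:qsd}
\L^*v+cv'+rv=0.
\end{equation}
\item The Legendre transform $\Gamma$ of the Laplace exponent of $X$ satisfies $r\le\Gamma(c)$.
\item The branching L\'evy process with motion $Y$, binary branching at rate $r$ and killing on $(-\infty,0]$ dies out almost surely.
\end{enumerate}
Furthermore, $c$ is the minimal velocity for the rate $r$ if and only if $1/r$ is the minimal mean absorption time of a QSD for the drift $-c$.
\end{theorem}

\begin{remark}
A solution of \eqref{eq:tw} is a $C^2$ function $w\colon\R\to[0,1]$ with $w(-\infty)=0$ and $w(+\infty)=1$. We do not assume monotonicity, but the wave we construct is monotone. Equation \eqref{eq:qsd} is posed on $(0,\infty)$, for a continuous probability density $v$ on $\R$ that vanishes on $(-\infty,0]$ and is $C^2$ on $(0,\infty)$. Statement 4 may be read for one starting point $x>0$ or for all of them.
\end{remark}

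The proof in \cite{GJ} (we refer to the arXiv version) is the only earlier proof of the whole theorem known to us. It uses the speed of the rightmost particle, a spine decomposition, the theory of decay parameters, asymptotics for random walks conditioned to stay positive, the renewal function of a ladder process, and Neveu's embedded Galton-Watson process. A recent construction of the waves by Jonckheere and Shneer \cite{JS} uses martingale limits of branching random walks. We need none of these, and no large deviation estimate. Our tools are Dynkin's formula, the convergence of nonnegative supermartingales, Helly's theorem and Fourier inversion. We prove
\[
3\Longrightarrow4\Longrightarrow1\Longrightarrow3\qquad\text{and}\qquad 2\Longleftrightarrow3.
\]
In this order, survival of the branching process never has to be proved directly.

Several ideas are borrowed. Compactly supported subsolutions are classical in front propagation \cite{AW,W}, and high powers are used to build them for elliptic operators with drift in \cite{BHR}. Lemma \ref{lem:bump} is an explicit version for L\'evy generators. For countable Markov chains, Ben-Ari and Jiang \cite{BJ} obtain QSDs as limits of normalized Green measures, and the use of slow absorption from distant points to get tightness goes back to Ferrari, Kesten, Mart\'inez and Picco \cite{FKMP}. The additive martingale, and the idea of building a wave from a generating function of the killed process, are found in \cite{Neveu,Harris,GJ}. We combine the latter idea with the standard device of truncating the domain, recentering and passing to the limit (see for instance \cite{BN}). The fixed point equation \eqref{eq:fixed} that we reach is the one studied in \cite{JS}.

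\section{Preliminaries}\label{sec:prelim}

We write $\P^x$ and $\E^x$ when the starting point is $x$, and omit $x$ when it is $0$. Let $\sigma$ be the Gaussian coefficient of $X$ and $\Pi$ its jump measure. Define $\psi\colon\R\to(-\infty,\infty]$ by $\E(e^{\theta X_t})=e^{t\psi(\theta)}$, and let $\Gamma(c)=\sup_{\theta\in\R}(c\theta-\psi(\theta))$. The hypothesis of \cite{GJ} is

\medskip
\hspace{1cm}{\bf (A)}\quad $\sigma>0$, $\psi$ is finite in a neighborhood of $0$, and $\E(X_1)=0$.
\medskip

\noindent Under {\bf (A)} we have $\int y^2\,\Pi(dy)<\infty$ and
\begin{align*}
\psi(\theta)&=\frac{\sigma^2}{2}\theta^2+\int(e^{\theta y}-1-\theta y)\,\Pi(dy),\\
\L f(x)&=\frac{\sigma^2}{2}f''(x)+\int\big(f(x+y)-f(x)-yf'(x)\big)\,\Pi(dy),
\end{align*}
while $\L^*$ is the generator of $-X$. The process $Y$ has generator $\L_c=\L-c\frac{d}{dx}$ and exponent $\psi_c(\theta)=\psi(\theta)-c\theta$. This exponent is lower semicontinuous by Fatou's lemma, is at least $\sigma^2\theta^2/2-c\theta$, and has slope $-c$ at $0$. Hence it attains its minimum $-\Gamma(c)<0$ at some $\theta_c>0$. The point $\theta_c$ is allowed to be an endpoint of $\{\psi<\infty\}$.

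Let $C_b^2$ be the class of $C^2$ functions that are bounded together with their first two derivatives, and $C_c^2$ the subclass with compact support. Integration by parts and Fubini's theorem give
\begin{equation}\label{eq:parts}
\int u\,\L_cf\,dx=\int f\,(\L^*u+cu')\,dx,\qquad f\in C_c^2,
\end{equation}
whenever $u$ is bounded or integrable on $\R$, and $C^2$ near the support of $f$. Dynkin's formula states that, for $q\ge0$ and an initial law $\gamma$ with $\E^\gamma\int_0^\tau e^{qt}dt<\infty$,
\begin{equation}\label{eq:dynkin}
\E^\gamma\int_0^\tau e^{qt}(\L_cf+qf)(Y_t)\,dt=\E^\gamma\big(e^{q\tau}f(Y_\tau)\big)-\gamma(f),\qquad f\in C_b^2.
\end{equation}
Since paths are locally bounded, for every $t$ we also have
\begin{equation}\label{eq:far}
\P^x(\tau>t)\uparrow1\qquad\text{as }x\uparrow\infty.
\end{equation}

The next lemma is behind both non-existence results.

\begin{lemma}\label{lem:bump}
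Let $\lambda>\Gamma(c)$. For large $n$, the function $\phi(x)=(1-x^2/n^2)_+^n$ belongs to $C_c^2$ and satisfies $\L_c\phi+\lambda\phi\ge0$ on $\R$. The same then holds for its translates.
\end{lemma}

\begin{proof}
Take $n\ge3$, so that $\phi\in C_c^2$. If $|x|\ge n$, then $\phi$, $\phi'$ and $\phi''$ vanish at $x$, and $\L_c\phi(x)\ge0$. If $|x|<n$, put $\ve=n/(n^2-x^2)$ and $\theta=-2x\ve$. Then
\[
\frac{\phi(x+y)}{\phi(x)}=\Big(1+\frac{\theta y-\ve y^2}{n}\Big)_+^n,
\qquad n\ve=1+\frac{x^2}{n^2-x^2}\le1+|\theta|,
\]
and therefore
\begin{equation}\label{eq:ratio}
\frac{\L_c\phi(x)}{\phi(x)}=\frac{\sigma^2}{2}\Big(\frac{n-1}{n}\theta^2-2\ve\Big)-c\theta
+\int\Big[\Big(1+\frac{\theta y-\ve y^2}{n}\Big)_+^n-1-\theta y\Big]\Pi(dy).
\end{equation}
By Bernoulli's inequality the integrand is at least $-\ve y^2$. So \eqref{eq:ratio} is at least $\sigma^2\theta^2/3-C(1+|\theta|)$, with $C$ independent of $n$ and $x$.

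Suppose that for infinitely many $n$ there is a point where \eqref{eq:ratio} is less than $-\lambda$. The corresponding values $\theta_n$ are then bounded. Hence $\ve_n\to0$ and, along a subsequence, $\theta_n$ tends to some $\theta$. The integrand converges to $e^{\theta y}-1-\theta y$, and Fatou's lemma gives $\psi_c(\theta)\le-\lambda<-\Gamma(c)$. This contradicts the definition of $\Gamma$.
\end{proof}

The second lemma serves only to check that our solutions are classical. From now on $T$ is an exponential time of rate $r$, independent of $Y$, and $\hat\mu(\xi)=\int e^{i\xi x}\mu(dx)$.

\begin{lemma}\label{lem:k}
Under $\P$, the variable $Y_T$ has a bounded continuous density $k$, with weak derivative $k'\in L^2$. The functions $k*k$ and $x^2k(x)$ belong to $C_b^2$.
\end{lemma}

\begin{proof}
The variable $Y_T$ has a finite second moment, and its characteristic function is $\hat k(\xi)=r/(r-\psi_c(i\xi))$. The map $\xi\mapsto\psi_c(i\xi)$ has a bounded second derivative, and
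\begin{equation}\label{eq:elliptic}
\operatorname{Re}\psi_c(i\xi)\le-\sigma^2\xi^2/2.
\end{equation}
Thus $\hat k=O(\xi^{-2})$, while $\hat k^2$ and $\hat k''$ are $O(\xi^{-4})$. Fourier inversion and Plancherel's theorem give the claims.
\end{proof}

\subsection{Extinction of branching L\'evy processes}

Start with one particle at $x>0$. Each particle moves as $Y$ for an exponential time of rate $r$ and is then replaced by two particles, which continue independently from its position. The killed process is obtained by removing a particle, and all its descendants, when it enters $(-\infty,0]$. Let $K$ be the total number of branchings in the killed process. Lifetimes are finite and bounded time intervals contain finitely many branchings, so extinction is the event $\{K<\infty\}$. Translating the whole tree shows that $K$ is stochastically nondecreasing in $x$.

\begin{prop}\label{prop:branching}
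\begin{enumerate}
\item[(i)] If $r\le\Gamma(c)$, then $\P^x(K<\infty)=1$ for every $x>0$.
\item[(ii)] For any $r$, if $\P^x(K<\infty)=1$ for some $x>0$, then this holds for every $x>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $W_t=\sum_ie^{\theta_c\zeta^i_t}$, where the $\zeta_t^i$ are the positions at time $t$ in the process without killing. The genealogy is independent of the motions and the mean population is $e^{rt}$, so
\[
\E^x(W_t)=e^{\theta_cx}e^{(r-\Gamma(c))t}\le e^{\theta_cx}.
\]
By the branching property $W$ is a nonnegative right-continuous supermartingale, and it converges almost surely to a finite limit. Each branching at a positive position makes $W$ jump by more than $1$. There can only be finitely many such jumps, so $K<\infty$.

(ii) Fix $y>0$ and write $Y=x+\sigma B+J$, with $B$ a Brownian motion independent of the L\'evy process $J$. For small $t$, with positive probability both $\sigma B$ and $J$ stay above $-x/2$ on $[0,t]$, $\sigma B_t>y$, and no branching occurs by time $t$. The initial particle is then alive and above $y$. Hence $\P^y(K=\infty)>0$ would imply $\P^x(K=\infty)>0$.
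\end{proof}

\section{Quasi-stationary distributions and traveling waves}

We treat the two problems in the same way. Non-existence comes from testing the equation against $\phi$. Existence comes from starting the killed process far from the origin and extracting a limit.

\subsection{Existence of quasi-stationary distributions}

Let $P_tf(x)=\E^x(f(Y_t);\tau>t)$. Under a QSD the Markov property makes $\tau$ memoryless. So $\nu$ is a QSD with mean absorption time $1/r$ exactly when $\nu P_t=e^{-rt}\nu$ for all $t\ge0$.

\begin{prop}\label{prop:QSD}
These three statements are equivalent.
\begin{enumerate}
\item[(a)] The killed process $Y$ has a QSD with mean absorption time $1/r$.
\item[(b)] Equation \eqref{eq:qsd} has a solution.
\item[(c)] $r\le\Gamma(c)$.
\end{enumerate}
Every QSD as in (a) has a density, and this density solves \eqref{eq:qsd}.
\end{prop}

\begin{proof}
{\em (b) $\Longrightarrow$ (c) (Non-existence).} Let $v$ be a solution and suppose that $\Gamma(c)<\lambda<r$. Choose a translate $f$ of the function in Lemma \ref{lem:bump} that is supported in $(0,\infty)$ and has $\int vf>0$. By \eqref{eq:parts},
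\[
0\le\int v\,(\L_cf+\lambda f)\,dx=(\lambda-r)\int vf\,dx<0,
\]
which is absurd.

\medskip
{\em (c) $\Longrightarrow$ (a) (Existence).} We have $\P^x(\tau>t)\le\E^x(e^{\theta_cY_t})\le e^{\theta_cx-rt}$. With $r_n=rn/(n+1)$, we can therefore define probabilities on $(0,\infty)$ by
\[
\nu_n(f)=\frac1{m_n}\int_0^\infty e^{r_ns}P_sf(n)\,ds,\qquad m_n=\E^n\int_0^\tau e^{r_ns}\,ds<\infty.
\]
By \eqref{eq:far}, $m_n\to\infty$. For measurable $0\le f\le1$, the semigroup property gives
\begin{equation}\label{eq:almost}
0\le e^{-r_nt}\nu_n(f)-\nu_n(P_tf)=\frac1{m_n}\int_0^te^{r_n(s-t)}P_sf(n)\,ds\le\frac t{m_n}.
\end{equation}
So it is enough to find a subsequence of $(\nu_n)$ that converges in total variation.

Taking $f=1$ in \eqref{eq:almost}, we get
\[
\nu_n([x,\infty))\,\P^x(\tau>t)\le\nu_n(P_t1)\le e^{-rt/2}.
\]
Choosing first $t$ and then $x$ large, we see from \eqref{eq:far} that $(\nu_n)$ is tight. Let $\nu$ be the weak limit of a subsequence. Next, \eqref{eq:dynkin} with $\gamma=\delta_n$, $q=r_n$ and $f(x)=e^{i\xi x}$ yields
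\[
|\psi_c(i\xi)+r_n|\,|\hat\nu_n(\xi)|\le\frac{\E^n(e^{r_n\tau})+1}{m_n}=r_n+\frac2{m_n}.
\]
By \eqref{eq:elliptic}, $|\hat\nu_n(\xi)|\le C/(1+\xi^2)$ uniformly in $n$. Along the subsequence, $\hat\nu_n\to\hat\nu$ in $L^1$, so these measures have densities that converge pointwise. Scheff\'e's lemma gives convergence in total variation, and \eqref{eq:almost} becomes $\nu P_t=e^{-rt}\nu$.

\medskip
{\em (a) $\Longrightarrow$ (b) (Regularity).} Let $\nu$ be such a QSD, and let $\rho$ be the law of $Y_\tau$ under $\P^\nu$, which is carried by $(-\infty,0]$. Formula \eqref{eq:dynkin} with $\gamma=\nu$ and $q=0$ reads
\begin{equation}\label{eq:weak}
\nu(\L_cf+rf)=r\rho(f),\qquad f\in C_b^2.
\end{equation}
For $f(x)=e^{i\xi x}$ this can be written as $\hat\nu=\hat k\,(2\hat\nu-\hat\rho)$. Hence $\nu$ has the density $v=2k*\nu-k*\rho$. It is bounded and continuous on $\R$, and so it vanishes on $(-\infty,0]$. By Lemma \ref{lem:k}, $k*\nu=k*k*(2\nu-\rho)$ is $C^2$. The same lemma shows that $k$ has two bounded continuous derivatives on $[\delta,\infty)$ for each $\delta>0$, so $k*\rho$ is $C^2$ on $(0,\infty)$. Now \eqref{eq:qsd} follows from \eqref{eq:parts} and \eqref{eq:weak}, applied to $f\in C_c^2$ supported in $(0,\infty)$.
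\end{proof}

\subsection{Existence of traveling waves}

We turn to the nonlinear equation. The construction below uses extinction and nothing else about $r$ and $c$.

\begin{prop}\label{prop:KPP}
\begin{enumerate}
\item[(i)] If \eqref{eq:tw} has a solution, then $r\le\Gamma(c)$.
\item[(ii)] If $\P^x(K<\infty)=1$ for every $x>0$, then \eqref{eq:tw} has a nondecreasing solution.
\end{enumerate}
\end{prop}

\begin{proof}
{\em (i) (Non-existence).} Let $w$ be a solution and suppose that $\Gamma(c)<\lambda<r$. The function $u=1-w\ge0$ satisfies $\L^*u+cu'=-rwu$. Let $a$ be the largest point with $w(a)=\lambda/r$. Then $rw>\lambda$ on $(a,\infty)$, and $u>0$ near $a$. With $\phi$ and $n$ as in Lemma \ref{lem:bump}, the function $f=\phi(\cdot-a-n)$ is positive exactly on $(a,a+2n)$. By \eqref{eq:parts},
\[
0\le\int u\,(\L_cf+\lambda f)\,dx=\int(\lambda-rw)\,uf\,dx<0,
\]
which is absurd.

\medskip
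{\em (ii) (Existence).} For $0<s<1$, let $g_s(x)=\E^x(s^K)$ if $x>0$ and $g_s(x)=1$ if $x\le0$. This function is nonincreasing. Conditioning on the life of the first particle gives
\[
g_s(x)=\P^x(\tau\le T)+s\,\E^x\big(g_s(Y_T)^2;\tau>T\big),\qquad x>0,
\]
and hence
\begin{equation}\label{eq:g}
\big|g_s(x)-s\,\E\big(g_s(x+Y_T)^2\big)\big|\le\P^x(\tau\le T).
\end{equation}
The right side does not depend on $s$, and by \eqref{eq:far} it tends to $0$ as $x\to\infty$. In particular $g_s(+\infty)=s\,g_s(+\infty)^2$, which forces $g_s(+\infty)=0$. Thus $a_s=\sup\{x\colon g_s(x)\ge1/2\}$ is finite. Since $K<\infty$ almost surely, $g_s(x)\to1$ for every $x$ as $s\uparrow1$, and therefore $a_s\to\infty$.

By Helly's theorem, along some sequence $s\uparrow1$ the functions $x\mapsto g_s(a_s-x)$ converge pointwise to a nondecreasing $w\colon\R\to[0,1]$ with $w(-1)\le1/2\le w(1)$. Dominated convergence in \eqref{eq:g}, taken at the point $a_s-x$, gives
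\begin{equation}\label{eq:fixed}
w(x)=\E\big(w(x-Y_T)^2\big),\qquad\text{that is,}\qquad w=k*w^2.
\end{equation}
Each of the limits $w(\pm\infty)$ equals its own square, so $w(-\infty)=0$ and $w(+\infty)=1$.

It remains to pass from \eqref{eq:fixed} to \eqref{eq:tw}. By \eqref{eq:fixed} and Lemma \ref{lem:k}, $w$ is a distribution function with the bounded continuous density $w'=k*d(w^2)$. Then $w''=k'*(2ww')$ is a convolution of two $L^2$ functions, so $w\in C_b^2$. Finally, convolution with $k/r$ is the $r$-resolvent of $-Y$, so that
\[
\Big(r-\L^*-c\frac d{dx}\Big)(k*f)=rf,\qquad f\in C_b^2.
\]
For $f=w^2$ this is \eqref{eq:tw}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

Proposition \ref{prop:branching} gives $3\Rightarrow4$ and shows that statement 4 does not depend on the starting point. Proposition \ref{prop:KPP} gives $4\Rightarrow1\Rightarrow3$. Proposition \ref{prop:QSD} shows that both forms of statement 2 are equivalent to statement 3.

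For the last assertion, note that $\Gamma$ is finite and convex on $\R$, that $\Gamma(0)=0$, and that $\Gamma>0$ on $(0,\infty)$. It is therefore an increasing bijection of $(0,\infty)$ onto itself. For a given $r$, the admissible velocities form the interval $[\Gamma^{-1}(r),\infty)$. For a given $c$, the admissible mean absorption times form the interval $[1/\Gamma(c),\infty)$. Each of the two minimality properties thus says that $r=\Gamma(c)$. \qed

\end{document}
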